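\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\comod}{comod}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\cotens}{\mathbin{\square}}

\title[Linking Manin's universal quantum groups]{Linking Manin's universal quantum groups: a direct proof of quantum-symmetric equivalence}
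\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16T05, 16S37, 16W50}
\keywords{universal quantum group, Morita--Takeuchi equivalence, bi-Galois object, 2-cocycle twist, Artin--Schelter regular algebra}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Nguyen, Ure, Vashaw, Veerapen and Wang that the Koszul Artin--Schelter regular algebras of a given dimension make up one quantum-symmetric equivalence class, and that two of them are 2-cocycle twists of each other exactly when their Hilbert series agree. The original proof depends on the quasi-hereditary and derived structure theory of Raedschelders and Van den Bergh. We instead write down an algebra linking the two universal quantum groups, and show that it is nonzero by resolving three kinds of overlap between its relations. The same computation gives the statement on twists. The converse, together with the invariance of the numerical regularities, is read off from the bar complex.
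\end{abstract}

\maketitle

\section{Introduction}

The linear symmetries of a polynomial ring form a general linear group. Its noncommutative analogues, the Artin--Schelter (AS) regular algebras, may have very few automorphisms. Manin \cite{Manin} therefore proposed to measure the symmetry of a graded algebra $A$ by the universal Hopf algebra $\uaut(A)$ that coacts on $A$ and respects its grading. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang use the comodules over this Hopf algebra to compare algebras.

\begin{introdefn}[\cite{HNUVVW}]\label{defA}
Two connected graded algebras $A$ and $B$, finitely generated in degree one, are \emph{quantum-symmetrically equivalent} if some monoidal equivalence $\comod(\uaut(A))\to\comod(\uaut(B))$ takes the comodule algebra $A$ to the comodule algebra $B$.
\end{introdefn}

Our goal is a direct proof of their main result \cite[Theorems 5.1.1 and 4.2.1]{HNUVVW}. It is stated below over an arbitrary field $\kk$.

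\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:twist}]\label{thmB}
Let $A$ be an $N$-Koszul AS-regular algebra of dimension $d$.
\begin{enumerate}
\item Let $N=2$, and let $B$ be connected graded and finitely generated in degree one. Then $B$ is quantum-symmetrically equivalent to $A$ if and only if $B$ is Koszul and AS-regular of dimension $d$.
\item When the conditions in (1) hold, $B$ is a 2-cocycle twist of $A$ if and only if the Hilbert series of $A$ and $B$ are equal.
\item For any $N$, every 2-cocycle twist of $A$ is $N$-Koszul and AS-regular of dimension $d$.
\end{enumerate}
\end{introthm}

The hard step is to construct the equivalence in (1). In \cite{HNUVVW} it is taken from Raedschelders and Van den Bergh \cite{RVdB}, who work over an algebraically closed field. They introduce a monoidal category $\mathcal U$ and decompose it into two Koszul subcategories. They then prove that $\uaut(A)$ is quasi-hereditary, identify its derived category with the perfect complexes over $\mathcal U$, and describe the resulting $t$-structure without reference to $A$. The proof of (2) in \cite{HNUVVW} also needs their computation of the representation ring.

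By the work of Schauenburg \cite{Sch} and Bichon \cite{Bichon}, it would be enough to know that a suitable algebra linking $\uaut(A)$ and $\uaut(B)$ is nonzero. This reduction is pointed out in \cite[\S5.3]{RVdB2}. It is carried out for $d=2$ in \cite{preregular}, and it goes back to Bichon's treatment of bilinear forms \cite{bilinear}. The paper \cite{super} expresses Koszul AS-regularity as a non-vanishing condition of this kind, and states (1) and (2) over any field. We know of no earlier proof of the non-vanishing for all $d$ that is independent of \cite{RVdB}. Our first result supplies one.

\begin{introthm}[Theorem \ref{thm:PBW}]\label{thmC}
For Koszul AS-regular algebras $A$ and $B$ of the same dimension $d\ge2$, the linking algebra $\cC(A,B)$ of Definition \ref{def:C} is nonzero.
\end{introthm}

The point is to take as generators the matrix coefficients of all the graded pieces of the Koszul dual coalgebra, together with an invertible determinant. Each relation then shortens a product of two generators, using either the comultiplication or the Frobenius multiplication. Two such rules can overlap in three ways, and the overlaps are resolved by coassociativity, associativity and the Frobenius identity. Koszulity provides a basis in which these pairwise checks suffice. Taking $B=A$, the same computation shows that a certain subquotient of each standard tensor comodule is simple or zero, and this gives (2).

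The words and the two families of maps in our presentation are those of \cite{RVdB}, as is the use of distributivity. For $A=B$, Theorem \ref{thm:PBW} is a counterpart of the exact sequence in \cite[Theorem 1.3.2]{RVdB}. The rewriting argument is modeled on Bergman's diamond lemma \cite{Bergman} and on the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG,PP}. What is new here is that this argument applies directly to the pair $(A,B)$ and is all that Theorem \ref{thmB} requires. We use no result of \cite{HNUVVW} or \cite{RVdB}, and we do not recover the finer structure theory of \cite{RVdB}.

For the converse in (1), and for (3), we reprove the invariance theorem \cite[Theorem 3.2.10]{HNUVVW}. Writing $\Ext$ as the dual of $\Tor$ avoids comodule structures on Hom spaces. It also removes the hypotheses that the algebra be noetherian and the antipode bijective.

\begin{introthm}[Theorem \ref{thm:inv}]\label{thmD}
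Monoidal equivalences of comodule categories preserve the following invariants and properties of connected graded comodule algebras: global dimension, the numerical Tor-, Castelnuovo--Mumford and AS-regularities, $N$-Koszulity, the $s$-Cohen--Macaulay property, and AS-regularity.
\end{introthm}

\subsection*{Conventions}
Graded algebras are locally finite, coactions on them preserve the grading, and functors are $\kk$-linear. We write $\comod(H)$ for the category of all right $H$-comodules, and $\uaut(A)$ for the right coacting universal Hopf algebra. The left-handed statements are symmetric. A connected graded algebra $A$ is \emph{AS-regular of dimension $d$} if it has global dimension $d$ and $\bigoplus_i\Ext^i_A(\kk,A)$ is one-dimensional and concentrated in $i=d$. No growth condition is imposed. For a right 2-cocycle $\sigma$ on $H$ and an $H$-comodule algebra $A$, the \emph{twist} $A_\sigma$ is $A$ with the product $\sum a_0b_0\,\sigma(a_1,b_1)$. A basis is \emph{adapted} to a family of subspaces if each subspace is spanned by a subset of the basis.

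We use the following standard facts. For a Koszul algebra $A=\kk\langle V\rangle/(R)$, put $R_0=\kk$, $R_1=V$, and $R_a=\bigcap_{p+q+2=a}V^{\ot p}\ot R\ot V^{\ot q}$ for $a\geq2$.
\begin{itemize}
\item[(K1)] The global dimension of $A$ is $\sup\{a: R_a\ne0\}$, and its Hilbert series is the reciprocal of $\sum_a(-t)^a\dim R_a$ \cite[Chapter 2]{PP}.
\item[(K2)] Each $V^{\ot n}$ has a basis adapted to the subspaces $V^{\ot p}\ot R\ot V^{\ot q}$ with $p+q+2=n$. This is Backelin's criterion \cite[Chapter 2, Theorem 4.1 and Chapter 1, Proposition 7.1]{PP}.
\item[(K3)] If $A$ is AS-regular of dimension $d$, then its Koszul dual is Frobenius. That is, $R_d=\kk\omega$ is a line, and $\omega$ is a nondegenerate tensor in $R_a\ot R_{d-a}$ for $0\le a\le d$ \cite[Proposition 5.10]{Smith}.
\end{itemize}
A \emph{cogroupoid} $\cC$ consists of algebras $\cC(X,Y)$, coassociative and counital algebra maps $\Delta:\cC(X,Y)\to\cC(X,Z)\ot\cC(Z,Y)$ and $\varepsilon:\cC(X,X)\to\kk$, and linear maps $S:\cC(X,Y)\to\cC(Y,X)$ satisfying the two antipode identities \cite[\S2.1]{Bichon}.
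\begin{itemize}
\item[(G1)] Suppose that every $\cC(X,Y)$ is nonzero. Then $T=\cC(X,Y)$ is a left Galois object over $H=\cC(X,X)$, and in particular its coinvariants are $\kk$. The functor $-\cotens_HT$ is a monoidal equivalence $\comod(H)\to\comod(\cC(Y,Y))$, whose tensor structure is given by multiplication in $T$ \cite[Theorem 1.14, Proposition 2.8, Theorem 2.12]{Bichon}.
\item[(G2)] Let $T$ be a left $H$-Galois object such that $-\cotens_HT$ preserves the dimension of every finite-dimensional comodule. Then $T\cong H_\sigma$ as left comodule algebras, for some right 2-cocycle $\sigma$ \cite[Theorems 1.8 and 1.17]{Bichon}.
\item[(G3)] For a right 2-cocycle $\sigma$ on $H$, the functor $-\cotens_HH_\sigma$ is a monoidal equivalence from $\comod(H)$ to the comodules over the twisted Hopf algebra $H^\sigma$ \cite{Sch}. For a comodule algebra $A$, the coaction is an algebra isomorphism $A_\sigma\to A\cotens_HH_\sigma$.
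\end{itemize}

\section{A cogroupoid of Manin's universal quantum groups}\label{sec:cogroupoid}

In this section, we define the linking algebras and identify the diagonal ones with Manin's Hopf algebras. Throughout Sections \ref{sec:cogroupoid} and \ref{sec:nonzero}, $A$ and $B$ are Koszul AS-regular algebras of the same dimension $d\ge2$. For each such algebra we fix $\omega$ as in (K3) and use it to identify $R_d$ with $\kk$.

\subsection{The Frobenius structure}

The inclusions $\phi_{a,b}:R_{a+b}\to R_a\ot R_b$ are the components of a comultiplication $\phi(x)=\sum x_1\ot x_2$ on $R_\bullet=\bigoplus_aR_a$. For $\eta\in R_\bullet^*$, put
\[
\partial_\eta x=\sum\eta(x_1)x_2,\qquad \partial'_\eta x=\sum x_1\eta(x_2).
\]
By (K3), both $\eta\mapsto\partial_\eta\omega$ and $\eta\mapsto\partial'_\eta\omega$ are bijections $R_{d-a}^*\to R_a$. We may therefore define a product $\theta$ on $R_\bullet$ by
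\[
\theta(\partial_\eta\omega\ot y)=\partial_\eta y .
\]
Its components are maps $\theta_{a,b}:R_a\ot R_b\to R_{a+b-d}$ for $a+b\ge d$, and $\theta_{d-a,a}$ is a perfect pairing. The next lemma is the familiar compatibility between the product and coproduct of a Frobenius algebra (see \cite{Abrams}).

\begin{lemma}\label{lem:frob}
The maps $\phi$ and $\theta$ have the following properties.
\begin{enumerate}
\item $\phi_{a,0}$, $\phi_{0,a}$, $\theta_{a,d}$ and $\theta_{d,a}$ are identity maps.
\item $(\id\ot\theta)(\phi\ot\id)=\phi\theta=(\theta\ot\id)(\id\ot\phi)$.
\item There are isomorphisms $R_a^*\cong R_{d-a}$ under which the transpose $\theta_{a,b}^*$ becomes $\phi_{d-b,d-a}$ followed by the flip. In particular, $\theta$ is associative and each $\theta_{a,b}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Coassociativity gives
\[
\partial_\eta\partial'_\zeta=\partial'_\zeta\partial_\eta,\qquad
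\phi\partial_\eta=(\partial_\eta\ot\id)\phi,\qquad
\phi\partial'_\zeta=(\id\ot\partial'_\zeta)\phi,\qquad
\partial_\eta\partial_\zeta=\partial_{\zeta\eta},
\]
where $\zeta\eta$ is the convolution product. The first identity shows that $\theta(x\ot\partial'_\zeta\omega)=\partial'_\zeta x$. Taking $\eta$ or $\zeta$ to be the counit proves (1) for $\theta$, and (1) is clear for $\phi$. The second and third identities are the two halves of (2). By the fourth, the bijection $\eta\mapsto\partial_\eta\omega$ carries the opposite of the convolution product to $\theta$. Transposing gives (3).
\end{proof}

\subsection{The linking algebras}

Let $\Lambda$ be the free product of the free monoid on $r_1,\dots,r_{d-1}$ with the infinite cyclic group on $\delta$. Put $r_0=1$ and $r_d=\delta$. Each \emph{word} $\lambda\in\Lambda$ has a unique expression
\begin{equation}\label{eq:word}
\lambda=\delta^{m_0}r_{a_1}\delta^{m_1}\cdots r_{a_n}\delta^{m_n},\qquad 0<a_i<d,\quad m_i\in\mathbb Z.
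\end{equation}
We call $n$ its \emph{length} and set $A(\lambda)=R_{a_1}\ot\cdots\ot R_{a_n}$, so that $A(\lambda\mu)=A(\lambda)\ot A(\mu)$. For $\alpha,\beta\in\Lambda$ and $0<a,b<d$, we introduce \emph{arrows} of two types:
\begin{align*}
\phi&:\ \alpha\, r_{a+b}\,\beta\longrightarrow\alpha\, r_ar_b\,\beta &&(a+b\le d),\\
\theta&:\ \alpha\, r_a\delta^{-1}r_b\,\beta\longrightarrow\alpha\, r_{a+b-d}\,\beta &&(a+b\ge d).
\end{align*}
An arrow $f:\lambda\to\mu$ induces a linear map $f_A:A(\lambda)\to A(\mu)$, namely $\id\ot\phi_{a,b}\ot\id$ or $\id\ot\theta_{a,b}\ot\id$. We drop the subscript when it is clear.

\begin{defn}\label{def:C}
Let $P=\bigoplus_\lambda P_\lambda$, where $P_\lambda=A(\lambda)^*\ot B(\lambda)$, and write $[\xi\,|\,v]_\lambda$ for $\xi\ot v\in P_\lambda$. Give $P$ the product $[\xi\,|\,v]_\lambda[\xi'\,|\,v']_\mu=[\xi\ot\xi'\,|\,v\ot v']_{\lambda\mu}$. Let $I$ be the span of the \emph{relations}
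\[
[\xi\,|\,f_Bv]_\mu-[\xi f_A\,|\,v]_\lambda\qquad(f:\lambda\to\mu\text{ an arrow},\ \xi\in A(\mu)^*,\ v\in B(\lambda)).
\]
Since $\alpha$ and $\beta$ are arbitrary, $I$ is an ideal. We set $\cC(A,B)=P/I$.
\end{defn}

Choose bases of $R_1,\dots,R_{d-1}$ for each algebra, and use the induced bases $(e_p)$ and dual bases $(e^p)$ on tensor products. The elements $[e^p\,|\,e_q]_\lambda$ form a rectangular matrix $u_\lambda=u_\lambda^{AB}$. We abbreviate $u_{r_a}$ to $u_a$, and $u_\delta$ to $\delta$. The product and the relations then read
\begin{equation}\label{eq:matrix}
u_{\lambda\mu}=(u_\lambda\ot1)(1\ot u_\mu),\qquad\qquad u_\mu f_B=f_Au_\lambda\quad\text{for } f:\lambda\to\mu .
\end{equation}

\begin{proposition}\label{prop:cogroupoid}
Every matrix $u_\lambda$ is invertible over $\cC(A,B)$, and the algebras $\cC(A,B)$ form a cogroupoid.
\end{proposition}

\begin{proof}
Let $0<a<d$. The arrows $\delta\to r_ar_{d-a}$ and $r_{d-a}\delta^{-1}r_a\to1$ give
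\[
u_a\,\Omega_B\,u_{d-a}^{t}=\Omega_A\,\delta,\qquad u_{d-a}^{t}\,\delta^{-1}\,\Theta_A\,u_a=\Theta_B,
\]
where $\Omega$ and $\Theta$ are the invertible scalar matrices of $\omega\in R_a\ot R_{d-a}$ and of $\theta_{d-a,a}$. So $u_a$ has a right inverse and a left inverse. By \eqref{eq:matrix}, every $u_\lambda$ is invertible.

For a third algebra $A'$, define linear maps entrywise by
\[
\Delta\big((u_\lambda^{AB})_{pq}\big)=\sum_s(u_\lambda^{AA'})_{ps}\ot(u_\lambda^{A'B})_{sq},\qquad
\varepsilon(u_\lambda^{AA})=1,\qquad S(u_\lambda^{AB})=(u_\lambda^{BA})^{-1}.
\]
The maps $\Delta$ and $\varepsilon$ are multiplicative and respect the relations in \eqref{eq:matrix}. The map $S$ respects the relations because $u_\mu^{BA}f_A=f_Bu_\lambda^{BA}$ implies $(u_\mu^{BA})^{-1}f_B=f_A(u_\lambda^{BA})^{-1}$. The axioms can be checked on the entries of the $u_\lambda$, which span. There they are immediate, and the antipode identities say $u_\lambda u_\lambda^{-1}=1$ and $u_\lambda^{-1}u_\lambda=1$.
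\end{proof}

In particular, $\cC(A,A)$ is a Hopf algebra. It coacts on $A(\lambda)$ by $e_q\mapsto\sum_pe_p\ot(u_\lambda)_{pq}$, and all arrows are colinear.

\begin{proposition}\label{prop:manin}
$\cC(A,A)\cong\uaut(A)$.
\end{proposition}

\begin{proof}
Since $\phi_{1,1}:R\to V\ot V$ is colinear, the coaction on $V$ extends to $A$. Now let a Hopf algebra $H$ coact on $A$. Then $R$ is a subcomodule of $V\ot V$, so each $R_a$ is a subcomodule of $V^{\ot a}$ and the maps $\phi_{a,b}$ are colinear. The line $R_d$ is an invertible comodule. Letting $\delta^{\pm1}$ stand for $R_d^{\pm1}$, we make every $A(\lambda)$ an $H$-comodule.

The bijection $(\ev\ot\id)(\id\ot\phi_{d-a,a}):R_{d-a}^*\ot R_d\to R_a$ is colinear, so it identifies $R_a\ot R_d^{-1}$ with $R_{d-a}^*$. Under this identification, $\theta_{a,b}$ is the colinear map
\[
(\ev\ot\id)(\id\ot\phi_{d-a,a+b-d}):R_{d-a}^*\ot R_b\to R_{a+b-d}.
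\]
Hence the coefficient matrices of the comodules $A(\lambda)$ satisfy \eqref{eq:matrix}. They define a Hopf algebra map $\cC(A,A)\to H$ that induces the given coaction. This map is unique, because the coaction on $V$ determines the coactions on all $R_a\subseteq V^{\ot a}$ and on $R_d^{-1}$.
\end{proof}

\section{Non-vanishing of the linking algebra}\label{sec:nonzero}

In this section, we prove Theorem \ref{thmC} and study the monoidal equivalence that results from it.

\subsection{Resolving overlaps}

Every arrow has a longer end and a strictly shorter end. Let $\lambda$ be a word as in \eqref{eq:word}. The arrows with longer end $\lambda$ sit at the \emph{gaps} $i=1,\dots,n-1$ between $r_{a_i}$ and $r_{a_{i+1}}$. Gap $i$ carries an arrow of type $\phi$ if $m_i=0$ and $a_i+a_{i+1}\le d$. It carries an arrow of type $\theta$ if $m_i=-1$ and $a_i+a_{i+1}\ge d$. Otherwise it carries none, and we ignore it.

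Let $f_i$ be the arrow at gap $i$, and let $\lambda_i$ be its shorter end. Define a subspace $Q_i\subseteq P_\lambda$ and a linear map $s_i:Q_i\to P_{\lambda_i}$ by
\begin{align*}
Q_i&=A(\lambda)^*\ot\im f_i, & s_i[\xi\,|\,f_iv]_\lambda&=[\xi f_i\,|\,v]_{\lambda_i} &&\text{for type }\phi,\\
Q_i&=\im f_i^*\ot B(\lambda), & s_i[\xi f_i\,|\,v]_\lambda&=[\xi\,|\,f_iv]_{\lambda_i} &&\text{for type }\theta.
\end{align*}
These maps are well defined because $\phi_{a,b}$ is injective and $\theta_{a,b}$ is surjective. The relations coming from $f_i$ span the space $\{x-s_ix: x\in Q_i\}$. Let $I_n$ be the span of the relations coming from arrows whose two ends have length at most $n$. Thus $I_0=I_1=0$ and $I=\bigcup_nI_n$.

\begin{lemma}\label{lem:overlap}
Let $\lambda$ be a word of length $n$.
\begin{enumerate}
\item $P_\lambda$ has a basis adapted to all the $Q_i$.
\item If $x\in Q_i\cap Q_j$, then $s_ix-s_jx\in I_{n-1}$.
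\end{enumerate}
\end{lemma}

\begin{proof}
(1): Work first with the algebra $B$. Inside $V^{\ot(a_1+\dots+a_n)}$, the space $B(\lambda)$ and the images of the arrows of type $\phi$ are intersections of subspaces $V^{\ot p}\ot R\ot V^{\ot q}$. By (K2), $B(\lambda)$ has a basis adapted to these images. For the algebra $A$, Lemma \ref{lem:frob}(3) identifies $A(\lambda)^*$ with $R_{d-a_n}\ot\cdots\ot R_{d-a_1}$, and it turns the transposes of the arrows of type $\theta$ into inclusions of the same kind. So $A(\lambda)^*$ has a basis adapted to their images. Take the tensor product of the two bases.

(2): We may assume $i\ne j$. Write $\equiv$ for congruence modulo $I_{n-1}$. If $g:\nu\to\nu'$ is a composite of arrows between words of length less than $n$, then
\begin{equation}\label{eq:slide}
[\xi\,|\,gv]_{\nu'}\equiv[\xi g\,|\,v]_\nu .
\end{equation}
Below, an equality of composites means that the induced linear maps agree, both for $A$ and for $B$. There are three cases.

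\emph{Both arrows have type $\phi$.} If the gaps are not adjacent, then $f_i$ and $f_j$ affect disjoint tensor factors. If they are adjacent, they affect three factors $R_a\ot R_b\ot R_c$, and
\[
(R_{a+b}\ot R_c)\cap(R_a\ot R_{b+c})=R_{a+b+c},
\]
which is zero when $a+b+c>d$. So either $Q_i\cap Q_j=0$, or there are arrows $g_i:\nu\to\lambda_i$ and $g_j:\nu\to\lambda_j$ of type $\phi$ such that $h:=f_ig_i=f_jg_j$ and $\im f_i\cap\im f_j=\im h$. In the second situation, $Q_i\cap Q_j$ is spanned by elements $x=[\xi\,|\,hv]_\lambda$, and \eqref{eq:slide} gives
\[
s_ix=[\xi f_i\,|\,g_iv]_{\lambda_i}\equiv[\xi h\,|\,v]_\nu\equiv[\xi f_j\,|\,g_jv]_{\lambda_j}=s_jx .
\]

\emph{Both arrows have type $\theta$.} By Lemma \ref{lem:frob}(3), this is the transpose of the first case. Either $Q_i\cap Q_j=0$, or there are arrows $g_i:\lambda_i\to\nu$ and $g_j:\lambda_j\to\nu$ of type $\theta$ such that $h:=g_if_i=g_jf_j$ and $\im f_i^*\cap\im f_j^*=\im h^*$. For $x=[\xi h\,|\,v]_\lambda$ we get $s_ix\equiv[\xi\,|\,hv]_\nu\equiv s_jx$.

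\emph{The arrow $f_i$ has type $\phi$ and $f_j$ has type $\theta$.} Now $Q_i\cap Q_j=\im f_j^*\ot\im f_i$ is spanned by elements $x=[\xi f_j\,|\,f_iv]_\lambda$. With $h=f_jf_i$, we have
\[
s_ix=[\xi h\,|\,v]_{\lambda_i},\qquad s_jx=[\xi\,|\,hv]_{\lambda_j}.
\]
By \eqref{eq:slide}, it suffices to rewrite $h$ as a composite through words of length less than $n$. If the gaps are not adjacent, apply $\theta$ first and $\phi$ second. If they are adjacent, then $\lambda$ contains $r_ar_b\delta^{-1}r_c$ or $r_a\delta^{-1}r_br_c$ at that place. By Lemma \ref{lem:frob}(2), $h$ is then induced by, respectively,
\[
r_{a+b}\delta^{-1}r_c\xrightarrow{\ \theta\ }r_{a+b+c-d}\xrightarrow{\ \phi\ }r_ar_{b+c-d}
\qquad\text{or}\qquad
r_a\delta^{-1}r_{b+c}\xrightarrow{\ \theta\ }r_{a+b+c-d}\xrightarrow{\ \phi\ }r_{a+b-d}r_c .
\]
Each step here is an arrow unless one of the two indices of its map is $0$ or $d$. In that event its two words coincide, and the map is the identity by Lemma \ref{lem:frob}(1). All words displayed have length at most two, so we are done.
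\end{proof}

Put $Q_\lambda=\sum_iQ_i\subseteq P_\lambda$.

\begin{thm}\label{thm:PBW}
For every word $\lambda$ we have $I\cap P_\lambda\subseteq Q_\lambda$. In particular, $\cC(A,B)\neq0$.
\end{thm}

\begin{proof}
Fix an adapted basis in each $P_\lambda$. For each basis vector $x$ that lies in some $Q_i$, choose one such $i$ and put $\hat x=x-s_ix$. By Lemma \ref{lem:overlap}, $I_n$ is spanned by $I_{n-1}$ and the elements $\hat x$ with $x$ of length $n$. By induction, the elements $\hat x$ span $I$.

Let $0\neq y=\sum c_x\hat x\in I\cap P_\lambda$, and let $n$ be the greatest length of an $x$ with $c_x\ne0$. Since the maps $s_i$ lower length, the part of $y$ of length $n$ is the sum of the $c_xx$ with $x$ of length $n$. This sum is nonzero, so it equals $y$. Hence $y\in Q_\lambda$. The empty word has no gaps, so $1\notin I$.
\end{proof}

\subsection{The monoidal equivalence}

Put $H=\cC(A,A)$ and $T=\cC(A,B)$. By Theorem \ref{thm:PBW}, Proposition \ref{prop:manin} and (G1), we have a monoidal equivalence
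\[
F=-\cotens_HT:\ \comod(\uaut(A))\longrightarrow\comod(\uaut(B)).
\]

\begin{proposition}\label{prop:FA}
We have $F(A(\lambda))\cong B(\lambda)$ for every word $\lambda$, and $F(A)\cong B$ as graded comodule algebras.
\end{proposition}

\begin{proof}
View the elements of $A(\lambda)\ot T$ as columns over $T$. Each is uniquely of the form $u_\lambda^{AB}w$ with $w\in B(\lambda)\ot T$. Let $\Delta:T\to H\ot T$ be the left coaction. The column $u_\lambda^{AB}w$ lies in the cotensor product exactly when
\[
\Delta(u_\lambda^{AB})\,\Delta(w)=\Delta(u_\lambda^{AB})\,(1\ot w).
\]
As $\Delta(u_\lambda^{AB})$ is invertible, this says that the entries of $w$ are coinvariant, that is, scalars. So $w\mapsto u^{AB}_\lambda w$ is a bijection $B(\lambda)\to F(A(\lambda))$, and it is colinear by the formula for $\Delta$.

By \eqref{eq:matrix}, these bijections respect tensor products and arrows. They therefore identify $F(\kk\langle A_1\rangle)$ with $\kk\langle B_1\rangle$, and the image under $F$ of the relation space of $A$ with the relation space of $B$. Since $F$ is exact and monoidal, $F(A)\cong B$.
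\end{proof}

\begin{proposition}\label{prop:dim}
If $A$ and $B$ have the same Hilbert series, then $\dim F(M)=\dim M$ for every finite-dimensional $H$-comodule $M$.
\end{proposition}

\begin{proof}
Fix a word $\lambda$, and consider the arrows with longer end $\lambda$. Let $U\subseteq A(\lambda)$ be the sum of the images of those of type $\phi$, and let $W\subseteq A(\lambda)$ be the intersection of the kernels of those of type $\theta$. We claim that the comodule $L=(U+W)/U$ is simple or zero.

Suppose instead that $X$ is a subcomodule with $U\subsetneq X\subsetneq U+W$. Choose $v\in X\setminus U$, and choose $\xi\in A(\lambda)^*$ vanishing on $X$ but not on $W$. The matrix coefficient $[\xi\,|\,v]_\lambda$ is then zero in $H$. By Theorem \ref{thm:PBW} for the pair $(A,A)$,
\[
\xi\ot v\in Q_\lambda=A(\lambda)^*\ot U+W^\perp\ot A(\lambda).
\]
This is impossible, since $\xi\ot v$ has nonzero image in $W^*\ot(A(\lambda)/U)$. The claim follows.

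The function $\chi(M)=\dim F(M)-\dim M$ is additive on exact sequences. It vanishes on every $A(\lambda)$, by (K1) and Proposition \ref{prop:FA}. We show by induction on length that it vanishes on every composition factor of $A(\lambda)$. The comodule $U$ is a quotient of a direct sum of comodules $A(\lambda_i)$, and $A(\lambda)/W$ embeds in such a sum. So the inductive hypothesis applies to all composition factors of $U$ and of $A(\lambda)/(U+W)$. Additivity gives $\chi(L)=0$, and the claim completes the induction.

Finally, every simple comodule embeds in $H$, and $H$ is the sum of the images of the colinear maps $A(\lambda)\to H$, $v\mapsto[\xi\,|\,v]_\lambda$. So every simple comodule is a composition factor of some $A(\lambda)$, and $\chi=0$.
\end{proof}

\section{Homological invariants of comodule algebras}

In this section, we prove Theorem \ref{thmD}. The argument is independent of Sections \ref{sec:cogroupoid} and \ref{sec:nonzero}.

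\subsection{Transporting the bar complex}

Let $A$ be connected graded, and put $\fm=A_{\ge1}$. All $\Ext$ groups are graded. The local cohomology of $A$ is $H^i_\fm(A)=\varinjlim_n\Ext^i_A(A/\fm^n,A)$, and the numerical regularities are
\[
{\rm Torreg}(\kk)=\sup\{j-i:\Tor_i^A(\kk,\kk)_j\ne0\},\qquad
{\rm CMreg}(A)=\sup\{i+j:H^i_\fm(A)_j\ne0\},
\]
together with their sum ${\rm ASreg}(A)$. The algebra $A$ is \emph{$s$-Cohen--Macaulay} if $H^i_\fm(A)$ is nonzero exactly for $i=s$.

\begin{thm}\label{thm:inv}
Let $H$ and $K$ be Hopf algebras, let $F:\comod(H)\to\comod(K)$ be a monoidal equivalence, and let $A$ be a connected graded $H$-comodule algebra. Then $A$ and $F(A)=\bigoplus_nF(A_n)$ have the same global dimension, the same ${\rm Torreg}(\kk)$, the same ${\rm CMreg}$ and the same ${\rm ASreg}$. Moreover, $A$ is $N$-Koszul, $s$-Cohen--Macaulay, or AS-regular of dimension $d$ if and only if $F(A)$ is.
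\end{thm}

\begin{proof}
The functor $F$ is exact and faithful, and it preserves direct sums. Being monoidal, it preserves left duals and invertible objects. Hence $F$ and its inverse preserve finite-dimensionality and one-dimensionality.

Let $X$ be a graded right $A$-module and $Y$ a graded left $A$-module, both in $\comod(H)$. The bar complex $X\ot A^{\ot\bullet}\ot Y$ is a complex of graded comodules, and $F$ takes it to the bar complex of $F(X)$ and $F(Y)$ over $F(A)$. Thus, naturally in $Y$,
\begin{equation}\label{eq:tor}
F\big(\Tor_i^A(X,Y)_j\big)\cong\Tor_i^{F(A)}(F(X),F(Y))_j .
\end{equation}
Taking $X=Y=\kk$ shows that the set of $(i,j)$ with $\Tor_i(\kk,\kk)_j\neq0$ is the same for both algebras. This set determines the global dimension, ${\rm Torreg}(\kk)$ and $N$-Koszulity.

Next let $A^\vee=\bigoplus_nA_n^*$ be the graded dual, with right action $(\eta a)(x)=\eta(ax)$. Its structure maps are the composites
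\[
A_{m+n}^*\ot A_m\xrightarrow{\ \rm coev\ }A_{m+n}^*\ot A_m\ot A_n\ot A_n^*\xrightarrow{\ \rm mult\ }A_{m+n}^*\ot A_{m+n}\ot A_n^*\xrightarrow{\ \ev\ }A_n^* .
\]
So $A^\vee$ is a module in $\comod(H)$, and $F(A^\vee)\cong F(A)^\vee$ as modules. Since $A$ is the graded dual of $A^\vee$, tensor--Hom adjunction gives a natural isomorphism of vector spaces
\begin{equation}\label{eq:ext}
\Ext_A^i(Y,A)_j\cong\big(\Tor_i^A(A^\vee,Y)_{-j}\big)^* ,
\end{equation}
and likewise for $F(A)$. Take $Y=\kk$. By \eqref{eq:tor} and \eqref{eq:ext}, $\Ext^i_A(\kk,A)_j$ is zero, or one-dimensional, exactly when the corresponding space for $F(A)$ is. This settles AS-regularity.

It remains to treat local cohomology. The functor $F$ takes $\fm^n$ to $F(\fm)^n$. By \eqref{eq:ext},
\[
H^i_\fm(A)_j=\varinjlim_n Z_n^*,\qquad\text{where } Z_n=\Tor_i^A(A^\vee,A/\fm^n)_{-j}.
\]
This limit vanishes if and only if, for each $n$, some transition map $Z_{n'}\to Z_n$ is zero. Indeed, that condition is clearly sufficient. If it fails for some $n$, the images in $Z_n$ form a descending chain of nonzero subspaces. Some functional on $Z_n$ is nonzero on all of them: this is clear if the chain stabilizes, and otherwise we pick one vector at each strict step and send these independent vectors to $1$. Such a functional survives in the limit.

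By \eqref{eq:tor}, the condition on transition maps holds for $A$ exactly when it holds for $F(A)$. So the set of $(i,j)$ with $H^i_\fm(-)_j\ne0$ is the same for both algebras, which proves the remaining assertions.
\end{proof}

\begin{Cor}\label{cor:twist}
Let $A$ be $N$-Koszul and AS-regular of dimension $d$, and let $\sigma$ be a right 2-cocycle on a Hopf algebra coacting on $A$. Then $A_\sigma$ is $N$-Koszul and AS-regular of dimension $d$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:inv} to the equivalence in (G3).
\end{proof}

\section{The equivalence class of a Koszul AS-regular algebra}

We now combine the preceding sections to finish the proof of Theorem \ref{thmB}.

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $A$ be a Koszul AS-regular algebra of dimension $d$, and let $B$ be connected graded and finitely generated in degree one. Then $B$ is quantum-symmetrically equivalent to $A$ if and only if $B$ is Koszul and AS-regular of dimension $d$. When this holds, $B$ is a 2-cocycle twist of $A$ if and only if the two algebras have the same Hilbert series.
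\end{thm}

\begin{proof}
Suppose that a monoidal equivalence $F$ satisfies $F(A)\cong B$ as $\uaut(B)$-comodule algebras. By Theorem \ref{thm:inv}, $F(A)$ is Koszul and AS-regular of dimension $d$. So is $B$, provided that $F(A)\cong B$ as graded algebras.

This proviso holds even if the given isomorphism is not assumed to be graded. The grading of $B$ is induced by a Hopf algebra map $\uaut(B)\to\kk[\mathbb Z]$, so every subcomodule of $B$ is graded. Hence $F(A_{\geq1})$ corresponds to a graded ideal of codimension one, which must be $B_{\ge1}$. Both algebras are generated in degree one, so each is isomorphic to its associated graded algebra for the powers of this ideal.

Conversely, suppose that $B$ is Koszul and AS-regular of dimension $d$. If $d\le1$, then by (K1) and (K3) the two algebras are both $\kk$ or both $\kk[x]$, and there is nothing to prove. If $d\ge2$, then Proposition \ref{prop:FA} shows that they are quantum-symmetrically equivalent.

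Assume in addition that the Hilbert series agree. By Proposition \ref{prop:dim} and (G2), we have $\cC(A,B)\cong H_\sigma$ for a right 2-cocycle $\sigma$ on $H=\uaut(A)$. Proposition \ref{prop:FA} and (G3) then give isomorphisms of graded algebras
\[
B\cong A\cotens_H\cC(A,B)\cong A\cotens_HH_\sigma\cong A_\sigma .
\]
In the other direction, a twist does not change the underlying graded vector space, so it preserves the Hilbert series.
\end{proof}

\begin{Cor}
The algebras quantum-symmetrically equivalent to $\kk[x_1,\dots,x_d]$ are exactly the Koszul AS-regular algebras of dimension $d$. Its 2-cocycle twists are exactly those among them with Hilbert series $(1-t)^{-d}$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:main} and Corollary \ref{cor:twist} to the polynomial ring.
\end{proof}

\end{document}
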